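# All relations among symbols of reciprocity sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koizumi proved that bounded symbols with values in a reciprocity sheaf satisfy three Steinberg-type relations, two of them only in characteristic ≠ 2. We determine all relations, in every characteristic, and allow the additive arguments to be Witt vectors of arbitrary lengths. The universal target is a relative Milnor K-group of a truncated polynomial algebra in several variables, which we compute in terms of de Rham–Witt forms. In characteristic 2 the two conditional relations are false, and we list the additional symbols. In characteristic 0 the boundedness hypothesis is unnecessary.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p\ge0$. All fields contain $k$, and differential forms are absolute. Fix $r\ge1$ and $s\ge0$, and put $q=r+s$ and $[r]=\{1,\dots,r\}$.

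An $(r,s)$-*symbol* for a reciprocity sheaf $F$ is a family of multilinear maps $\varphi_K:K^r\times(K^\times)^s\to F(K)$ compatible with field extensions, transfers and specialization. It is *bounded* if the conductor of a value is at most the sum of the conductors of the arguments [Ko, Def. 2.1]. Suppressing the arguments that do not change, the Steinberg-type relations are:

- **(ST1)** $\varphi(\,|\,a,1-a)=0$.
- **(ST2)** $\varphi(ca\,|\,a)+\varphi(c(1-a)\,|\,1-a)=0$.
- **(ST3)** $\varphi(bc,ad\,|\,)+\varphi(ac,bd\,|\,)=\varphi(c,abd\,|\,)+\varphi(abc,d\,|\,)$.

For $N=(N_1,\dots,N_r)$ with $N_i\ge2$, put, in the notation of [Ko],
$$H_{N,s}=h_0^{\rm Nis}\big(\mathbb W^+_{N_1-1}\boxtimes\dots\boxtimes\mathbb W^+_{N_r-1}\boxtimes(\mathbb G_m^+)^{\boxtimes s}\big).$$
The group $H_{N,s}(K)$ is the reduced part of a Chow group of zero-cycles with modulus on $(\mathbb P^1_K)^q$; see §2.1.

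Symbols are the same as morphisms $\mathbb G_a^{\otimes r}\otimes\mathbb G_m^{\otimes s}\to F$ of Nisnevich sheaves with transfers. Bounded symbols are those that factor through the quotient $H_{\mathbf 2,s}$, where $\mathbf 2=(2,\dots,2)$ [Ko, Lemma 3.3, Thm. 3.5].

### Previous results

- Rülling–Sugiyama–Yamazaki [RSY] treated the case with no additive arguments. They also computed $H_{(2,2),0}$ for $p\ne2$ and $H_{(2),s}$ for $p\ne2,3,5$.
- Koizumi [Ko] proved that bounded symbols satisfy (ST1), and also (ST2) and (ST3) if $p\neq2$. He deduced $H_{(2),s}\cong\Omega^s$ for $p\ne2$.
- Koizumi–Miyazaki [KM] obtained $W_n\Omega^s$ for $p\ge3$ from a variant with one Witt factor and $\mathbb Q$-divisors.
- The best result I know for several additive factors is due to Hiranouchi–Sugiyama [HS]: if $p\ne2$, then $H_{\mathbf 2,s}\cong\bigoplus_j(\Omega^{s+j})^{\oplus\binom{r-1}{j}}$.

### New results

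Write $K^M_*$ for improved Milnor K-theory [Ke2]. It is the usual Milnor K-theory for fields and for local rings with infinite residue field. Put
$$R=K[t_1,\dots,t_r]/(t_1^{N_1},\dots,t_r^{N_r}),\qquad M_{N,s}(K)=\bigcap_i\ker\big(K^M_q(R)\to K_q^M(R/t_i)\big).$$

**Theorem A.** *For all $p,N,s$ and all fields $K$, there is a natural isomorphism*
$$\Phi:H_{N,s}(K)\xrightarrow{\sim}M_{N,s}(K),\qquad (a\,|\,b)\mapsto\{1-a_1t_1,\dots,1-a_rt_r,b_1,\dots,b_s\}.$$

So, over an infinite field, a linear relation holds for all bounded symbols exactly when it follows from multilinearity and the ordinary Steinberg relation in $K[t_1,\dots,t_r]/(t_i^2)$.

To make the group explicit, let $m$ run over the primitive vectors in $\mathbb Z_{>0}^r$, and put $\ell(m)=\min_i\lfloor N_i/m_i\rfloor$. Let $\mathbb W_\ell\Omega^*_K$ be the big de Rham–Witt complex, which is zero for $\ell=0$. Define $T_{m,\ell}$ to be the degree $q-1$ part of
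$$\big(\textstyle\bigwedge^*\mathbb Z^r\otimes\mathbb W_\ell\Omega^*_K\big)\big/\big\langle u\otimes d\eta-(u\wedge m)\otimes\eta\big\rangle .$$
A complement $\Lambda$ of $\mathbb Zm$ in $\mathbb Z^r$ gives
$$T_{m,\ell}=\big(\textstyle\bigwedge^*\Lambda\otimes\mathbb W_\ell\Omega^*_K\big)^{q-1}\cong\displaystyle\bigoplus_{j=0}^{r-1}(\mathbb W_\ell\Omega_K^{s+j})^{\oplus\binom{r-1}j}.\tag{1}$$
Let $(e_J)_{J\subset[r]}$ be the standard basis of $\bigwedge^*\mathbb Z^r$. Let $B_m\subset T_{m,\ell(m)}$ be generated by the groups $e_J\otimes V_{\ell(m)}\Omega_K^{q-1-|J|}$ such that $\ell(m)m_i=N_i$ for some $i\notin J$.

**Theorem B.** *In every characteristic there is a natural isomorphism*
$$H_{N,s}(K)\cong M_{N,s}(K)\cong\bigoplus_mT_{m,\ell(m)}/B_m .$$
*If all $N_i$ are invertible in $k$, this is*
$$\bigoplus_m\bigoplus_{j=0}^{r-1}\big(\mathbb W_{\ell^-(m)}\Omega_K^{s+j}\big)^{\oplus\binom{r-1}j},\qquad \ell^-(m)=\min_i\lfloor (N_i-1)/m_i\rfloor .$$

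For example, when $r=1$ we get $H_{N,s}(K)\cong\mathbb W_N\Omega^s_K/V_N\Omega^s_K$.

For disjoint $S,Q\subset[r]$ put
$$\theta_{S,Q}(a|b)=\prod_{i\in S}a_i\prod_{i\notin Q}a_i\cdot\bigwedge_{i\in Q}da_i\wedge\operatorname{dlog}b_1\wedge\dots\wedge\operatorname{dlog}b_s .$$
For $S\ne[r]$ let $i_S=\min([r]\setminus S)$. Let $\mathcal I$ be the set of disjoint pairs $(S,Q)$ with $S\ne[r]$ and $i_S\notin Q$. Let $\Omega^s_{\rm cl}$ be the sheaf of closed forms.

**Theorem C.** *If $p=2$, then $\theta_{[r],\emptyset}$ and the $\theta_{S,Q}$ give an isomorphism of reciprocity sheaves*
$$H_{\mathbf 2,s}\xrightarrow{\sim}\Omega^s_{\rm cl}\oplus\bigoplus_{(S,Q)\in\mathcal I\setminus\{(\emptyset,\emptyset)\}}\Omega^{s+|Q|}.$$
*In characteristic 2, some bounded $(r,s)$-symbol violates (ST2) whenever $s\ge1$, and some violates (ST3) whenever $r\ge2$.*

For $p\ne2$ the same proof gives the isomorphism $(\theta_{\emptyset,Q})_{Q\subset\{2,\dots,r\}}$, which recovers the theorem of [HS].

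**Theorem D.** *Every $(r,s)$-symbol, bounded or not, factors through some $H_{N,s}$ and satisfies (ST1). If $p=0$, every symbol is bounded, and hence satisfies (ST2) and (ST3). If $p>2$, there are unbounded symbols that violate (ST2).*

**Sources of ideas.** Mapping zero-cycles to Milnor K-theory by norms and Weil reciprocity goes back to Nesterenko–Suslin and Totaro, with additive versions by Bloch–Esnault and Rülling [Rü]. Section 2.2 uses calculations in the style of Dennis–Stein and Bloch–Kato. The main external inputs are two results of Rülling–Saito, stated in §5 and §6. Theorem B has analogues in Quillen K-theory [HM, AGHL].

## 2. Preliminaries

### 2.1. Reciprocity sheaves

Write $H=H_{N,s}$ and $M=M_{N,s}$. Let $X=(\mathbb P^1)^q$, with coordinates $x_i$, and put
$$D=\sum_{i\le r}N_i\{x_i=\infty\}+\sum_{i>r}\big(\{x_i=0\}+\{x_i=\infty\}\big),\qquad X^\circ=X\setminus D .$$
By [Ko, Lemma 1.13], $H(K)$ is the group of zero-cycles on $X_K^\circ$ modulo the following cycles.

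- **(R1)** Points with $x_i=0$ for some $i\le r$, or with $x_i=1$ for some $i>r$.
- **(R2)** Cycles $\iota_*\operatorname{div}f$. Here $C$ is a regular projective integral curve over $K$, the map $\iota:C\to X_K$ has image not contained in $D$, and $f$ is a nonconstant function with $f\equiv1\bmod\iota^*D$.

Reciprocity sheaves form an abelian category, and their sections on a connected smooth scheme inject into their value at the function field [Sa; Ko, §1.5]. Hence being an isomorphism can be tested on fields. So can factoring through a quotient sheaf, when the target is a reciprocity sheaf [Ko, Lemma 1.9].

For a reciprocity sheaf $F$ and a finitely generated field $K$, the diagram
$$F(K)\to F(K(y))\rightrightarrows F(K(y,y'))$$
is an equalizer. Indeed, every nonempty open $V\subset\mathbb A^1_K$ carries a zero-cycle $\zeta$ of degree one, which gives injectivity. If $\xi\in F(V)$ has equal pullbacks to $V\times_K V$, then pulling back along $\mathrm{id}\times\zeta$ shows that $\xi$ comes from $\zeta^*\xi\in F(K)$.

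This applies to $H$, and to $T_{m,\ell(m)}/B_m$, which is a cokernel of morphisms of reciprocity sheaves. The functor $M$ has the same equalizer property by the definition of improved Milnor K-theory. All three functors commute with filtered colimits of fields.

It therefore suffices to prove Theorems A and B, naturally in $K$, when **$K$ is infinite and finitely generated over $k$**. We assume this through §6.

### 2.2. Milnor K-theory

Call a ring *good* if it is a local ring of a smooth $k$-scheme and has infinite residue field. For a good ring $A$ and a proper ideal $\mathfrak a$, write $\xi\equiv0\bmod\mathfrak a$ if $\xi\in K^M_*(A)$ vanishes in $K_*^M(A/\mathfrak a)$. We use three standard facts.

**(K1)** Such $\xi$ form the ideal generated by $1+\mathfrak a\subset K_1^M(A)$ [KS, Lemma 1.3.1].

**(K2)** $K_*^M(A)$ is the subring of $K^M_*(\operatorname{Frac}A)$ on which the tame symbols at all height one primes vanish [Ke1].

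**(K3)** Let $B$ be a finite flat $A$-algebra and let $u_1,\dots,u_j\in B^\times$. Define $\operatorname{Nm}_{B/A}\{u_1,\dots,u_j\}$ as the sum of the field norms over the generic points of $B$, counted with multiplicity. It lies in $K^M_j(A)$ and commutes with base change along local $k$-homomorphisms of good rings.

Fact (K3) expresses that unramified Milnor K-theory is a presheaf with transfers [Dé]. The data define a finite correspondence from $\operatorname{Spec}A$ to $\mathbb G_m^j$, and the cycle of a finite flat scheme commutes with base change [MVW, App. 1A].

We often use that the tame symbol kills any symbol having an entry congruent to $1$ modulo the maximal ideal.

**Lemma 1.** *Let $A$ be good and let $\mathfrak a$ be a proper ideal.*

*(a) Suppose $g\in A$, $w_1,\dots,w_j\in A\setminus\{0\}$ and $1-gw_1\cdots w_j\in A^\times$. Then $\{1-gw_1\cdots w_j,w_1,\dots,w_j\}$ lies in $K^M_*(A)$. It is $\equiv0\bmod\mathfrak a$ if $g\in\mathfrak a$.*

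*(b) Let $A\to B$ be a finite flat local $k$-homomorphism of good rings. If $\xi\equiv0\bmod\mathfrak aB$, then $\operatorname{Nm}_{B/A}\xi\equiv0\bmod\mathfrak a$.*

*Proof.* At a height one prime containing some $w_i$, the first entry in (a) reduces to $1$. At the other height one primes all entries are units. So the first assertion follows from (K2).

Let $A'=A[\tau]_{(\mathfrak m_A,\tau)}$. For $g\in\mathfrak a$, the maps $A'\to A$ given by $\tau\mapsto g$ and $\tau\mapsto0$ agree modulo $\mathfrak a$. Applying both to $\{1-\tau w_1\cdots w_j,w_1,\dots,w_j\}\in K^M_*(A')$ finishes (a).

For (b), the group $1+\mathfrak aB$ is generated by elements $1+gb$ with $g\in\mathfrak a$ and $b\in B$. By (K1) we may assume $\xi=\{1+gb,u_2,\dots,u_j\}$. Apply the same two maps to $\operatorname{Nm}_{B\otimes_A A'/A'}\{1+\tau b,u_2,\dots,u_j\}$ and use (K3). ∎

Put
$$O=O_K=K[t_1,\dots,t_r]_{(t_1,\dots,t_r)},\qquad E=\operatorname{Frac}O,\qquad I=(t_1^{N_1},\dots,t_r^{N_r}).$$
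For $J\subset[r]$, let $t_J=\prod_{j\in J}t_j$, and let $\{t\}_J$ be the symbol with entries $t_j$, $j\in J$, in increasing order. A *monomial symbol* is an element
$$\mu=\{1-ct^n\}\,\{t\}_J\,\{b_1,\dots,b_h\},\qquad c,b_i\in K^\times,\quad 0\ne n\in\mathbb Z_{\ge0}^r,\quad t_J\mid t^n .$$
It lies in $K_*^M(O)$ by Lemma 1(a). Call it *full* if all $n_i>0$.

**Lemma 2.** *Let $I'\subset I''$ be proper monomial ideals of finite colength in $O$. The kernel of $K^M_*(O/I')\to K^M_*(O/I'')$ is spanned by the monomial symbols with $t^n\in t_JI''$.*

*Proof.* Their span $P$ lies in the kernel by Lemma 1(a). It contains $1+I''/I'$ and is stable under multiplication by $K_*^M(K)$. The group $(O/I')^\times$ is generated by $K^\times$ and the elements $1-y$, where $y$ is a nonconstant monomial with coefficient in $K^\times$. By (K1), it suffices to show
$$\{1-x,1-y\}\{t\}_J\in P$$
for such monomials $x,y$ with $x\in t_JI''$.

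Use descending induction on $\deg x+\deg y$. If this number is large, then $y\in I'$ or $x\in t_JI'$, and the element vanishes modulo $I'$ by Lemma 1(a). In general, the Steinberg relation for $\frac{1-x}{1-xy}+\frac{x(1-y)}{1-xy}=1$ gives
$$\{1-x,1-y\}=\{1-x,1-xy\}+\{1-xy,1-y\}-\{1-xy,-y\}.$$
Multiply by $\{t\}_J$. The first two terms lie in $P$ by induction. Expand the entry $-y$ in the third, using $\{t_i,t_i\}=\{t_i,-1\}$. Every resulting term lies in $P$, because $xy\in t_it_JI''$ whenever $t_i\mid y$. ∎

The substitutions $t_i\mapsto0$ define commuting idempotents $\epsilon_i$ on $K_q^M(R)$, and $M(K)$ is the image of $\prod_i(1-\epsilon_i)$. We have $\epsilon_i\mu=\mu$ if $n_i=0$. If $n_i>0$, then $\epsilon_i\mu=0$, because the first entry specializes to $1$. Applying this projector to Lemma 2 gives:

**(G)** *$M_{N,s}(K)$ is spanned by the full monomial symbols of degree $q$. If $N'\ge N$, the kernel of $M_{N',s}(K)\to M_{N,s}(K)$ is spanned by those with $t^n\in t_JI$.*

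## 3. Construction of Φ

Write $\kappa(a,b)=\{1-a_1t_1,\dots,1-a_rt_r,b_1,\dots,b_s\}$. For a closed point $(a,b)\in X_K^\circ$ with residue field $L$, put
$$\Phi(a,b)=\operatorname{Nm}_{O_L/O}\,\kappa(a,b)\in K^M_q(O).$$
By (K3), this induces a map from zero-cycles to $M(K)$ that is natural in $K$. It clearly kills (R1).

**Proposition 3.** *For a cycle (R2), we have $\Phi(\iota_*\operatorname{div}f)\equiv0\bmod I$.*

*Proof.* Write $\iota=(a,b)$, $\kappa=\kappa(a,b)$ and $\Sigma=|\iota^*D|$. For $x\in\Sigma$ the modulus condition reads
$$\operatorname{ord}_x(f-1)\ge\sum_iN_i\max(0,-\operatorname{ord}_xa_i)+\sum_j|\operatorname{ord}_xb_j|.\tag{2}$$

*Step 1: deforming $f$.* Let $P$ be the polar divisor of $f$. Let $A$ be the localization of $K[t_1,\dots,t_r,\tau_1,\dots,\tau_r]$ at the origin. By (2),
$$\tilde f=1+(f-1)\prod_i(1-\tau_ia_i^{N_i})$$
is a section of $\mathcal O(P)$ on $C_A$. It restricts to the nonzero section $f$ on the closed fibre. Its zero scheme $Z$ is therefore finite and flat over $A$. By properness $Z$ is disjoint from $\Sigma_A$, and all entries of $\kappa$ are units on $Z$.

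The maps $A\to O$ given by $\tau_i\mapsto0$ and by $\tau_i\mapsto t_i^{N_i}$ agree modulo $I$. They send $\tilde f$ to $f$ and to
$$f'=1+(f-1)\prod_i\big(1-(a_it_i)^{N_i}\big),$$
respectively. Apply both to $\operatorname{Nm}_{Z/A}\kappa$, and subtract the contribution of $P$. By (K3),
$$\Phi(\iota_*\operatorname{div}f)\equiv\sum_x\operatorname{ord}_x(f')\operatorname{Nm}_{E(x)/E}\kappa(x)\mod I,$$
where $x$ runs over the closed points of the regular curve $C_E$ at which all entries of $\kappa$ are units.

*Step 2: Weil reciprocity.* By Weil reciprocity for $\{f'\}\kappa$, it suffices to show that $\operatorname{Nm}_{E(x)/E}\partial_x(\{f'\}\kappa)$ lies in $K^M_q(O)$ and is $\equiv0\bmod I$ at each remaining point $x$.

Suppose $x$ does not lie over $\Sigma$. Then $a_i(x)=1/t_i$ for some $i$, so $x$ lies over the generic point of $C$. Hence $f'(x)=1$, and the residue vanishes.

Suppose $x$ lies over a point of $\Sigma$ with residue field $L$. Then $E(x)=\operatorname{Frac}O_L$. Put $S=\{i:\operatorname{ord}_xa_i<0\}$. By (2),
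$$\operatorname{ord}_x(f'-1)\ge\sum_j|\operatorname{ord}_xb_j|.$$
If $\operatorname{ord}_x(f'-1)>0$, the residue vanishes. Otherwise all $b_j$ are units at $x$, so $S\neq\emptyset$, and
$$f'(x)=1-g\prod_{i\in S}t_i^{N_i}\quad\text{with }g\in O_L.$$

Choose a uniformizer $\pi\in K(C)$ at $x$. For $i\in S$, the entry $1-a_it_i$ is a power of $\pi$ times a unit whose value lies in $L^\times t_i$. The other entries of $\kappa$ are units with values in $O_L^\times$. Expand $\kappa$ multilinearly. A term has nonzero residue only if some entry indexed by $S$ contributes $\pi$. So the residue is an integral combination of elements
$$\{f'(x)\}\,\{t\}_J\,\{\text{units of }O_L\},\qquad J\subsetneq S .$$
Since $J\ne S$, we have $f'(x)\in1+t_JIO_L$. Both parts of Lemma 1 now give the claim. ∎

Thus $\Phi:H(K)\to M(K)$ is well defined.

## 4. Surjectivity of Φ

By (G), it suffices to show that a full monomial symbol $\mu$ of degree $q$ lies in the image. We use induction on $r$, for all $K$ at once.

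Let $r=1$. Then $1-ct_1^n$ is the norm of $1-at_1$ from $O[a]/(a^n-c)$. The projection formula and the identity $\{1-at_1,t_1\}=-\{1-at_1,a\}$ give the result.

Let $r\ge2$. Then $\mu$ has at least two entries. After renumbering the variables,
$$\mu=\pm\{\gamma(t_1),1-ct^n\}\cdot\rho,\qquad\rho=\{t\}_J\{b_1,\dots,b_h\},\quad J\subset\{2,\dots,r\},$$
where $\gamma(u)$ is either $u$ or a constant in $K^\times$.

Fix $\nu>\max N_i$. By weak approximation, choose $g\in K(u)^\times$ with
$$\operatorname{ord}_0(g/\gamma-1)\ge\nu,\qquad\operatorname{ord}_\infty(g-1)\ge n_1\nu .$$
Let $z$ be a new variable and let $A=K[t_1,z]_{(t_1,z)}$. Apply Weil reciprocity on the $u$-line over $K(t_1,z)$ to
$$\{g(u),\,1-t_1/u,\,1-cu^{n_1}z\}.$$
The residues at $0$ and $\infty$ vanish, since the third and the second entry, respectively, take the value $1$ there. Up to sign, the other contributions are:

1. $\{g(t_1),1-ct_1^{n_1}z\}$, from $u=t_1$.
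2. $\operatorname{Nm}_{B/A}\{g(1/v),1-t_1v\}$, from $cu^{n_1}z=1$. Here $v=1/u$ and $B=A[v]/(v^{n_1}-cz)=K[t_1,v]_{(t_1,v)}$.
3. $\operatorname{ord}_x(g)\operatorname{Nm}_{K(x)/K}\{1-t_1/u(x),\,1-cu(x)^{n_1}z\}$, from the closed points $x\in\mathbb G_{m,K}$.

Since $g(1/v)\in1+z^\nu B$, Lemma 1(b) and (K1) show that the second contribution lies in the ideal of $K^M_*(A)$ generated by $1+z^\nu A$.

Now substitute $z=t_2^{n_2}\cdots t_r^{n_r}$ and multiply by $\rho$. The second contribution becomes $\equiv0\bmod I$ by Lemma 1(a), because $z^\nu\in t_JI$. The first becomes $\equiv\pm\mu$, because $g(t_1)/\gamma(t_1)\in1+I$ and $\{1-ct^n\}\rho\in K^M_*(O)$.

So $\mu$ is congruent to an integral combination of norms of elements $\{1-at_1\}\mu'$. Here $a$ lies in a finite extension $L/K$, and $\mu'$ is a full monomial symbol over $L$ of degree $q-1$ in the variables $t_2,\dots,t_r$. Apply the induction hypothesis to $\mu'$. The projection formula, transitivity of norms and Lemma 1(b) then show that $\mu$ lies in the image of $\Phi$. ∎

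## 5. Injectivity of Φ

We use the higher local symbols of Rülling–Saito [RS3, §5]. Let $F$ be a reciprocity sheaf and $Y$ an integral projective $K$-scheme of dimension $d$. Let $c=(c_0,\dots,c_d)$ be a maximal specialization chain, where $c_j$ has dimension $j$. There are bilinear pairings
$$(-,-)_c:F(K(Y))\times K_d^M(K(Y))\to F(K).$$
We need the following cases of their properties, for regular $Y$ only.

- **(HS2)** If $d=0$, then $(\omega,n)_c=n\operatorname{Tr}\omega$. If $d>0$ and $\omega$ is regular at $c_{d-1}$, then $(\omega,\beta)_c=(\omega(c_{d-1}),\partial\beta)_{(c_0,\dots,c_{d-1})}$.
- **(HS3)** Suppose $\omega$ has modulus $(Y,D_Y)$. Then $(\omega,\beta)_c=0$ if $\beta$ is a symbol of units at $c_{d-1}$, one of which is $\equiv1\bmod D_Y$.
- **(HS4)** For $0\le j<d$, the sum of $(\omega,\beta)_c$ over all choices of $c_j$, with the other points fixed, is zero.
- **(HS5)** Let $Y'\to Y$ be a finite surjective map of such schemes, and suppose each $c_j$ has a unique preimage $c_j'$. Then $(\omega|_{Y'},\beta)_{c'}=(\omega,\operatorname{Nm}\beta)_c$.

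Take $F=H$, and let $\omega\in H(X^\circ)$ be the class of the identity. It has modulus $(X,D)$, and its value at a point is the class of that point. Take $Y=X_L$, regarded as a $K$-scheme, with $L/K$ finite.

Choose finite sets $\Sigma_i\subset\mathbb P^1(L)$ containing $0$ and $\infty$, and put $\Delta=\bigcup_i\{x_i\in\Sigma_i\}$. A *stratum* is a subvariety obtained by fixing some of the $x_i$ to values in $\Sigma_i$. A vertex $v\in\prod\Sigma_i$ and a permutation $\sigma$ of $\{1,\dots,q\}$ determine a chain of strata $c(v,\sigma)$: first fix $x_{\sigma(1)}$, then $x_{\sigma(2)}$, and so on.

The next lemma is the analogue of a familiar property of Parshin residues.

**Lemma 4.** *Let $c$ be a maximal chain, and let $\beta$ be a symbol whose entries are units on $Y\setminus\Delta$ near $c_0$. Then $(\omega,\beta)_c=0$ unless $c$ is a chain of strata. If $c_0=v$ is a vertex, then*
$$\langle\beta\rangle_v:=\operatorname{sgn}(\sigma)\,(\omega,\beta)_{c(v,\sigma)}$$
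*is independent of $\sigma$.*

*Proof.* Let $j$ be the largest index such that $c_j$ is not the generic point of a stratum. Use descending induction on $j$. If $j=q-1$, then (HS2) applies and $\partial\beta=0$.

If $j<q-1$, apply (HS4) in position $j+1$. Only one stratum of dimension $j+1$ contains $c_j$, since two of them would meet in a stratum with generic point $c_j$. All other terms of the sum vanish by induction, so $(\omega,\beta)_c=0$.

Exactly two strata lie between nested strata of dimensions $j-1$ and $j+1$. So (HS4) shows that an adjacent transposition of $\sigma$ changes the sign. ∎

Let $o=(\infty,\dots,\infty)\in X_K$. Put $t_i=1/x_i$ for all $i\le q$, and put $N_i=1$ for $i>r$. Then $R=\mathcal O_{X_K,o}/(t_1^{N_1},\dots,t_q^{N_q})$. Define
$$\Psi:K_q^M(\mathcal O_{X_K,o})\to H(K),\qquad\Psi(\beta)=\langle\beta\rangle_o .$$
If a symbol has an entry in $1+(t_i^{N_i})$, choose $\sigma(1)=i$. Then (HS3) shows that $\Psi$ kills it. By (K1), $\Psi$ factors through $K_q^M(R)$.

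Let $\zeta=(a,b)$ be a closed point of $X^\circ_K$, not of type (R1), with residue field $L$. On $X_L$ put
$$g_i=1-\frac{a_i}{x_i}\quad(i\le r),\qquad g_{r+j}=\frac{1-x_{r+j}}{1-x_{r+j}/b_j},\qquad\beta=\{g_1,\dots,g_q\}.$$
Let $\Sigma_i=\{0,\infty\}\cup|\operatorname{div}g_i|$. We have $g_{r+j}(\infty)=b_j$, so $\operatorname{Nm}\beta$ and $\Phi(\zeta)$ agree in $K^M_q(R)$ by (K3). By (HS5), $\Psi\Phi(\zeta)=\langle\beta\rangle_o$, computed on $X_L$.

By Lemma 4 and (HS4) in position $0$, the sum of $\langle\beta\rangle_v$ over the vertices of any one-dimensional stratum is zero. Using this in each coordinate gives
$$\langle\beta\rangle_o=(-1)^q\sum_{v:\ \text{all }v_i\ne\infty}\langle\beta\rangle_v .$$
If $v_i=0$ for some $i>r$, the term vanishes by (HS3) with $\sigma(1)=i$, because $g_i(0)=1$. The remaining vertices lie in $X^\circ_L$. For them, repeated use of (HS2) gives
$$\langle\beta\rangle_v=\pm\prod_i\operatorname{ord}_{v_i}(g_i)\cdot\operatorname{Tr}_{L/K}\omega(v).$$
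By (R1), only $v=(a,b)$ contributes. Hence $\Psi\Phi(\zeta)=\pm[\zeta]$, with a sign that depends only on $r$ and $s$. So $\Phi$ is injective, and **Theorem A is proved**. ∎

## 6. Proof of Theorem B

Let $U^h\subset K_*^M(K(z))$ be the ideal generated by $1+z^hK[z]_{(z)}$. Extending work of Bloch, Rülling–Saito [RS1, Thm. 4.8] give an isomorphism
$$\lambda:\mathbb W_\ell\Omega^j_K\xrightarrow{\sim}U^1K^M_{j+1}(K(z))/U^{\ell+1}K^M_{j+1}(K(z)).$$
It sends the generators $V_h[c]\operatorname{dlog}[b_1]\cdots$ and $dV_h[c]\operatorname{dlog}[b_1]\cdots$ to $\{1-cz^h,b_1,\dots\}$ and $\{z,1-cz^h,b_1,\dots\}$, respectively. Over a field, $\operatorname{dlog}[-1]=0$. Checking on these generators gives
$$\lambda(d\eta)=\{z\}\lambda(\eta),\qquad\lambda(\eta\operatorname{dlog}[b])=\lambda(\eta)\{b\},\qquad\lambda(V_n([c]\eta))(z)=\lambda(\eta)(cz^n).\tag{3}$$

We also use the following consequence of the de Rham–Witt residue map [Rü, §2; RS2, §7]. For $\eta,\eta'\in\mathbb W_\ell\Omega_K^*$,
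$$\eta+\eta'\operatorname{dlog}[y]=0\ \text{ in }\mathbb W_\ell\Omega^*_{K(y)}\quad\Longrightarrow\quad\eta=\eta'=0.\tag{4}$$
To see this, take the residue at $y=0$ before and after multiplying by $\operatorname{dlog}[y]$.

### The map

Define $\alpha_m:T_{m,\ell(m)}\to M(K)$ by
$$\alpha_m(u_1\wedge\dots\wedge u_j\otimes\eta)=\{t^{u_1},\dots,t^{u_j}\}\cdot\lambda(\eta)(t^m).$$
We check that this is well defined. For $\xi\in U^h$ with $h\geq1$, the element $\{t^{u_1},\dots,t^{u_j}\}\xi(t^m)$ is an integral combination of terms
$$\{1-gt^{hm}\}\{t\}_J\{\text{units of }O\},\qquad g\in O.$$
These terms lie in $K_*^M(O)$ by Lemma 1(a), and every $\epsilon_i$ kills them. If $h>\ell(m)$, they vanish modulo $I$, because $t^{hm}\in t_{[r]}I$. By (3), the formula is alternating in the $u_i$ and respects the defining relation of $T_{m,\ell(m)}$.

Up to sign, the full monomial symbols with exponent $hm$ are the elements $\alpha_m(e_J\otimes V_h[c]\operatorname{dlog}[b_1]\cdots)$. Moreover,
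$$t^{hm}\in t_JI\iff h>\ell(m),\ \text{ or }\ h=\ell(m)\text{ and }hm_i=N_i\text{ for some }i\notin J.\tag{5}$$
So $\alpha_m$ kills $B_m$, and (G) shows that
$$\alpha:\bigoplus_mT_{m,\ell(m)}/B_m\to M(K)$$
is surjective.

### Injectivity

Let $x\in\ker\alpha$. Fix $m$ with $\ell=\ell(m)\ge1$. We show that $x_m=0$.

Since $m$ is primitive, we can choose $w\in\mathbb Z_{>0}^r$ with $n=w\cdot m$ invertible in $k$. Choose $\nu>\max(n\ell,N_1,\dots,N_r)$. Let
$$\alpha':\bigoplus_{m'}T_{m',\ell'(m')}\to M_{N',s}(K)$$
be the map constructed above for $N'=(\nu,\dots,\nu)$. By (G) and (5), we can lift $x$ to an element $x'\in\ker\alpha'$. It suffices to prove the following.

**Claim.** *If $x'\in\ker\alpha'$, then $x'_m$ restricts to zero in $T_{m,\ell}$.*

*Case 1: $x'=x'_m$.* Let $u_1,\dots,u_{r-1}$ be a basis of $w^\perp\subset\mathbb Z^r$. The index of $\mathbb Zm\oplus w^\perp$ divides $n$, which is invertible in $\mathbb W(K)$. So we can write $x'=\sum_Ju_J\otimes\eta_J$, where $u_J=\bigwedge_{j\in J}u_j$.

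Put $L=K(y_1,\dots,y_r)$ and substitute $t_i=y_iz^{w_i}$. By (K1), elements that vanish modulo $(t_1^\nu,\dots,t_r^\nu)$ are sent into $U^\nu K_q^M(L(z))$. By (3) and the injectivity of $\lambda$ over $L$,
$$V_n\Big([y^m]\sum_J\pm\,\eta_J\prod_{j\in J}\operatorname{dlog}[y^{u_j}]\Big)=0\quad\text{in }\mathbb W_{n\ell}\Omega_L^{q-1}.$$
Since $F_nV_n=n$ and $[y^m]$ are invertible, the inner sum vanishes in $\mathbb W_\ell\Omega_L^{q-1}$. The $u_j$ extend to a basis of $\mathbb Z^r$. Repeated use of (4) therefore gives $\eta_J=0$ in $\mathbb W_\ell\Omega^*_K$ for all $J$.

*Case 2: general $x'$.* By (4), we may replace $K$ by $K(y)$. For $v\in\mathbb Z^r$, let $\sigma_v$ be the automorphism $t_i\mapsto y^{v_i}t_i$. By (3), it lifts through $\alpha'$ to an operator on each $T_{m',\ell'(m')}$ that is compatible with restriction. In the decomposition (1), this operator is
$$\sigma_v=\text{multiplication by }[y^{v\cdot m'}]\ +\ \text{terms that lower the exterior degree}.\tag{6}$$
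The lower terms come from $\{t^u\}\mapsto\{t^u\}+(v\cdot u)\{y\}$, and they contain the factor $\operatorname{dlog}[y]$.

For each of the finitely many $m'\ne m$ with $\ell'(m')>0$, choose $v$ with $v\cdot m'=0$ and $v\cdot m\ne0$. Then $(\sigma_v-1)^r$ kills the $m'$-component. It is bijective on $T_{m,\ell}$, because $[y^{v\cdot m}]-1$ has nonzero ghost components and hence is a unit.

Apply all these operators to $x'$. The result lies in $\ker\alpha'$ and has only an $m$-component. Case 1 and the bijectivity on $T_{m,\ell}$ prove the Claim.

### The case where all $N_i$ are invertible

Put $\ell=\ell(m)$. If $\ell m_i<N_i$ for all $i$, then $B_m=0$ and $\ell^-(m)=\ell$.

Otherwise $\ell m_i=N_i$ for some $i$. Then $\ell^-(m)=\ell-1$, and both $\ell$ and $m_i$ are invertible. So (1) holds with $\Lambda=\langle e_j:j\neq i\rangle$. The kernel of $\mathbb W_\ell\Omega^*\to\mathbb W_{\ell-1}\Omega^*$ is $V_\ell\Omega^*+dV_\ell\Omega^*$. This equals $V_\ell\Omega^*$, because $V_\ell d=\ell\,dV_\ell$. Hence $T_{m,\ell}/B_m=T_{m,\ell-1}$. ∎

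## 7. Proofs of Theorems C and D

### Proof of Theorem C

Let $p=2$ and $N=\mathbf 2$. Then $\Omega_R^*$ is free over $\Omega_K^*$. A basis consists of the products having, for each $i$, one factor from $1,\ t_i,\ dt_i,\ t_i\,dt_i$. Let
$$c_{S,Q}:M(K)\to\Omega^{s+|Q|}_K$$
be $\operatorname{dlog}$ followed by taking the coefficient of the basis element $t_S\,t_{[r]}\bigwedge_{i\notin Q}\operatorname{dlog}t_i$. Since
$$\operatorname{dlog}(1-at_i)=-(t_i\,da+a\,dt_i+a^2t_i\,dt_i),$$
we have $c_{S,Q}\Phi(a|b)=\pm\theta_{S,Q}(a|b)$.

The form $\theta_{S,Q}$ is regular on $X^\circ$, so it defines a morphism $\mathbb Z_{\rm tr}(X^\circ)\to\Omega^{s+|Q|}$. As $\operatorname{dlog}$ takes norms to traces, this morphism equals $\pm c_{S,Q}\Phi$ on fields. It therefore factors through $H$. The form $\theta_{[r],\emptyset}$ is closed, so we obtain the morphism in the theorem. By §2.1, it suffices to prove that it is bijective on infinite finitely generated fields.

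The vectors with $\ell(m)>0$ are $m_S=(1,\dots,1)+\sum_{i\in S}e_i$ for $S\ne[r]$. Use (1) with $\Lambda=\langle e_i:i\ne i_S\rangle$.

- If $S\neq\emptyset$, then $\ell(m_S)=1$, and $B_{m_S}$ contains $e_J\otimes\Omega^*$ unless $J\supset S$.
- If $S=\emptyset$, then $\ell(m_S)=2$, and $B_{m_S}$ contains $e_J\otimes V_2\Omega^*$ for all $J\ne[r]$. For $|J|\le r-2$ it also contains $e_J\otimes dV_2\Omega^*=(e_J\wedge m_S)\otimes V_2\Omega^*$.

Put $J=[r]\setminus(Q\cup\{i_S\})$. The maps $\eta\mapsto\alpha_{m_S}(e_J\otimes\eta)$ therefore give a surjection
$$\mathbb W_2\Omega_K^s/V_2\Omega_K^s\ \oplus\bigoplus_{(S,Q)\in\mathcal I\setminus\{(\emptyset,\emptyset)\}}\Omega_K^{s+|Q|}\longrightarrow M(K),\tag{7}$$
where the first summand corresponds to $(\emptyset,\emptyset)$.

On the generators of $\mathbb W_\ell\Omega_K^*$ one checks that
$$\operatorname{dlog}\alpha_m(e_J\otimes\eta)=-\bigwedge_{j\in J}\operatorname{dlog}t_j\wedge\sum_{h=1}^{\ell(m)}t^{hm}\big(F_hd\eta+\operatorname{dlog}t^m\wedge F_h\eta\big),$$
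where $F_h$ is the Frobenius followed by restriction to $\Omega_K^*$.

For $(S,Q)\in\mathcal I$, the coefficient $c_{S,Q}$ sees only $m=m_S$ and $h=1$. It requires the factor $\operatorname{dlog}t_{i_S}$, which can come only from $\operatorname{dlog}t^m$. So for $(S,Q)\neq(\emptyset,\emptyset)$, it is $\pm\mathrm{id}$ on the $(S,Q)$-summand of (7) and zero on the others.

Likewise, $c_{[r],\emptyset}$ sees only $m=m_\emptyset$, $h=2$ and $J=\{2,\dots,r\}$. It is zero on all summands but the first, where it is
$$\pm F_2:\mathbb W_2\Omega^s_K/V_2\Omega^s_K\to\Omega^s_{K,\rm cl}.$$
This map is an isomorphism [Il, I.3.11]. Thus the surjection (7) followed by the chosen coefficients is bijective. Hence the coefficients themselves give an isomorphism, as required.

For $p\ne2$ we have $t_i\,dt_i=0$, and Theorem B gives $M(K)=T_{m_\emptyset,1}$. The same calculation shows that the $\theta_{\emptyset,Q}$ with $1\notin Q$ give an isomorphism.

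It remains to exhibit the failures for $p=2$. The bounded symbol $a^2\operatorname{dlog}b$ gives
$$a^2\operatorname{dlog}a+(1-a)^2\operatorname{dlog}(1-a)=da,$$
so it violates (ST2). For the bounded symbol $a_1^2a_2$, the two sides of (ST3) differ by the element $abc^2d\cdot(1-a)(1-b)$ of $K$. For general $(r,s)$, use $\theta_{[r],\emptyset}$ and $\theta_{\{1\},\emptyset}$, with the remaining arguments algebraically independent. ∎

**Remark.** For $r=1$, the preprint [Pa] states that $M_{N,s}(K)\cong\mathbb W_{N-1}\Omega_K^s$ for all $N$. Theorem B agrees with this when $N$ is invertible. Otherwise our group contains in addition the image of $dV_N\Omega_K^{s-1}$, as in [vdK, HM]. This term can be detected directly. For $p=N=2$, the element $\{1-at,a\}+\{1-(1-a)t,1-a\}$ maps to $0$ in $\Omega^1_K$. Its logarithmic derivative is $t\,dt\wedge da$, which is nonzero when $a\notin K^2$.

### Proof of Theorem D

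Let $\varphi$ be any symbol, viewed as a morphism $\mathbb G_a^{\otimes r}\otimes\mathbb G_m^{\otimes s}\to F$. Put $\omega_\varphi=\varphi(x_1\boxtimes\dots\boxtimes x_q)\in F(X^\circ)$. Since $F$ is a reciprocity sheaf, $\omega_\varphi$ has modulus $(X,\nu D_{\rm red})$ for some $\nu\ge2$.

Let $\psi(y)=(-1)^{\nu-1}y^\nu$. Its transpose is an admissible correspondence
$$(\mathbb P^1,\{0,\infty\})\to(\mathbb P^1,\nu\{0,\infty\}).$$
The norm of the coordinate along $\psi$ is the coordinate. So pulling back by this correspondence in each multiplicative variable fixes $\omega_\varphi$. Hence $\omega_\varphi$ has modulus $(X,D)$ with $N=(\nu,\dots,\nu)$. It kills (R1) by multilinearity, so it defines a morphism $\bar\varphi:H_{N,s}\to F$ with $\bar\varphi(a|b)=\varphi(a|b)$. Theorem A now gives (ST1).

Let $p=0$, and let $\sigma_i$ be the automorphism of $H_{N,s}(K)$ that doubles $a_i$. By additivity, $\bar\varphi\circ(\sigma_i-2)=0$. Under $\Phi$, the map $\sigma_i$ is the substitution $t_i\mapsto2t_i$.

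Theorem B and the ghost isomorphism $\mathbb W_\ell\Omega^*_K\cong\prod_{h\le\ell}\Omega^*_K$ split $H_{N,s}(K)$ into $\mathbb Q$-vector spaces indexed by pairs $(m,h)$. Since $\operatorname{dlog}[2]=0$, the calculation (6) shows that $\sigma_i$ acts on the $(m,h)$-part by $2^{hm_i}$. So $\bar\varphi$ kills every part with $hm\ne(1,\dots,1)$. These parts form the kernel of $H_{N,s}(K)\to H_{\mathbf 2,s}(K)$. By §2.1, $\bar\varphi$ factors through $H_{\mathbf 2,s}$, so $\varphi$ is bounded.

Finally, let $p>2$. The Frobenius of $\mathbb G_a$ commutes with transfers, so $a^p\operatorname{dlog}b$ is a symbol. With $c=1$, the left side of (ST2) is $(a^{p-1}-(1-a)^{p-1})\,da$, which is nonzero in $\Omega^1_{k(a)}$. By Koizumi's theorem, this symbol is unbounded. ∎

## References

- **[AGHL]** V. Angeltveit, T. Gerhardt, M. Hill, A. Lindenstrauss, *On the algebraic K-theory of truncated polynomial algebras in several variables*, J. K-Theory 13 (2014).
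- **[Dé]** F. Déglise, *Transferts sur les groupes de Chow à coefficients*, Math. Z. 252 (2006).
- **[HM]** L. Hesselholt, I. Madsen, *On the K-theory of nilpotent endomorphisms*, Contemp. Math. 271 (2001).
- **[HS]** T. Hiranouchi, R. Sugiyama, *Tensor products of additive groups as reciprocity sheaves*, arXiv:2611.26947.
- **[Il]** L. Illusie, *Complexe de de Rham–Witt et cohomologie cristalline*, Ann. Sci. ÉNS 12 (1979).
- **[Ke1]** M. Kerz, *The Gersten conjecture for Milnor K-theory*, Invent. Math. 175 (2009).
- **[Ke2]** M. Kerz, *Milnor K-theory of local rings with finite residue fields*, J. Algebraic Geom. 19 (2010).
- **[KM]** J. Koizumi, H. Miyazaki, *A motivic construction of the de Rham–Witt complex*, arXiv:2301.05846.
- **[Ko]** J. Koizumi, *Steinberg symbols and reciprocity sheaves*, arXiv:2108.04163.
- **[KS]** K. Kato, S. Saito, *Global class field theory of arithmetic schemes*, Contemp. Math. 55 (1986).
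- **[MVW]** C. Mazza, V. Voevodsky, C. Weibel, *Lecture Notes on Motivic Cohomology*, AMS, 2006.
- **[Pa]** J. Park, *The big de Rham–Witt forms over fields and motives of non-reduced schemes*, arXiv:2512.01254.
- **[RS1]** K. Rülling, S. Saito, *Higher Chow groups with modulus and relative Milnor K-theory*, Trans. AMS 370 (2018); arXiv:1504.02669.
- **[RS2]** K. Rülling, S. Saito, *Reciprocity sheaves and their ramification filtrations*, arXiv:1812.08716.
- **[RS3]** K. Rülling, S. Saito, *Ramification theory of reciprocity sheaves, II: Higher local symbols*, Eur. J. Math. 9 (2023); arXiv:2111.13373.
- **[RSY]** K. Rülling, R. Sugiyama, T. Yamazaki, *Tensor structures in the theory of modulus presheaves with transfers*, Math. Z. 300 (2022); arXiv:1911.05291.
- **[Rü]** K. Rülling, *The generalized de Rham–Witt complex over a field is a complex of zero-cycles*, J. Algebraic Geom. 16 (2007).
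- **[Sa]** S. Saito, *Purity of reciprocity sheaves*, Adv. Math. 366 (2020).
- **[vdK]** W. van der Kallen, *Le $K_2$ des nombres duaux*, C. R. Acad. Sci. Paris 273 (1971).
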